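\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\D}{\mathcal{D}}
\newcommand{\HN}{\mathcal{H}_N}
\newcommand{\Ddeg}{\mathcal{D}(G/N)_{\mathrm{deg}}}
\newcommand{\Dmon}{\mathcal{D}(G/N)_{\mathrm{mon}}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\eu}{\mathrm{eu}}
\newcommand{\LG}{\mathfrak{g}}
\newcommand{\LB}{\mathfrak{b}}
\newcommand{\LN}{\mathfrak{n}}
\newcommand{\LT}{\mathfrak{t}}
\newcommand{\LQ}{\mathfrak{q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\cA}{\mathcal{A}}
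\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}

\title{Verma Submodules and the Kernel of Whittaker Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Gannon's theorem describing the degenerate subcategory of $\D(G/N)$: the bounded-below objects killed by Whittaker averaging generate the same category as the Hecke translates of the objects monodromic for the commutator subgroup of a rank-one parabolic. The proof follows a single highest weight vector through a sequence of symplectic Fourier transforms until it generates a Verma module. It does not pass through Soergel theory or any reduction to categories of finite length, and it makes no distinction between integral and non-integral weights.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
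The aim of this paper is to give a simpler proof of the main theorem of \cite{Gan}, which describes the kernel of Whittaker averaging on $\D$-modules on the basic affine space of a reductive group. We work directly with modules over the ring of differential operators on the group. The argument combines two elementary facts: a Fourier transform reflects the weight of a highest weight vector, and a Verma module is simple when its highest weight is minimal in its Weyl group orbit.

\subsection{Statement of Main Results}
Let $G$ be a split reductive group over a field $k$ of characteristic zero. Fix opposite Borel subgroups $B = TN$ and $B^- = TN^-$ and a nondegenerate character $\psi: N^- \to \mathbb{G}_a$. For a simple root $\alpha$, let $P_\alpha \supseteq B$ be the corresponding rank-one parabolic and set $Q_\alpha := [P_\alpha, P_\alpha]$. The Hecke category $\HN := \D(N\backslash G/N)$ acts on the right of the DG category $\D(G/N)$ of all $\D$-modules on $G/N$. The subcategory \textit{generated} by some objects is the smallest full stable subcategory which contains them and is closed under colimits.

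We compare two subcategories of $\D(G/N)$:
\begin{itemize}
\item $\Ddeg$ is generated by the eventually coconnective (that is, bounded-below) objects in the kernel of $\Av_!^{\psi}: \D(G/N) \to \D(G/_{\psi}N^-)$.
\item $\Dmon$ is the $\HN$-subcategory generated by the right $Q_\alpha$-monodromic objects, for all simple $\alpha$. In other words, it is generated by the convolutions $q_\alpha^!Y \star Z$, where $q_\alpha: G/N \to G/Q_\alpha$ is the projection, $Y \in \D(G/Q_\alpha)$ and $Z \in \HN$.
\end{itemize}

\begin{Theorem}[{\cite[Theorem 1.9 and Section 4.4]{Gan}}]\label{Main}
If $[G,G]$ is simply connected, then $\Ddeg = \Dmon$.
\end{Theorem}

In \cite{Gan}, the $\HN$-stability of $\Ddeg$ is proved first. For us it is a consequence:

\begin{Corollary}[{cf.\ \cite[Theorem 1.8]{Gan}}]\label{Stability}
For any split reductive $G$, the subcategory $\Ddeg$ is stable under $\HN$ and does not depend on $\psi$.
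\end{Corollary}

The other results of \cite{Gan}, such as the Weyl group action on nondegenerate categories, are neither used nor reproved here.

\subsection{Relation to Earlier Work}
\subsubsection{The Original Proof}
The only earlier proof of Theorem \ref{Main} that we know is the one in \cite{Gan}. It strengthens the Morita theorem of \cite{BZGO} in order to reduce to field-valued points of $\LT^*$, identifies the resulting categories with derived categories of the BGG category $\mathcal{O}$, and identifies Whittaker averaging with Soergel's functor. It then computes the Fourier transforms of simple modules in non-integral directions and concludes by induction on the height of a coroot.

We keep one idea from that proof, namely that Fourier transforms move highest weights around their orbit, and dispense with the steps just listed. Suppose that a nonzero $\D$-module is killed by Whittaker averaging and has no nonzero submodule in $\Dmon$. The second property passes to its Fourier transforms, and guarantees that no highest weight vector is lost along the way. We may therefore move a highest weight vector to the bottom of its orbit, where it generates a Verma module. Verma modules have nonzero Whittaker coinvariants, which contradicts the first property. The last step needs the exactness of Whittaker coinvariants, and the same argument proves that too.

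\subsubsection{Other Sources}
The symplectic Fourier transforms are due to Gelfand--Graev and Kazhdan--Laumon \cite{KaLa}. Their effect on the Cartan action is recorded by Bezrukavnikov--Braverman--Positselskii \cite{BBP}, whose gluing theorem is also proved by applying all of the transforms to one module. Their compatibility with Whittaker models appears in \cite{Gin} and \cite[Section 3.3]{Gan}. The exactness of Whittaker functors goes back to Kostant \cite{Kos}; see \cite{Bac} for category $\mathcal{O}$ and \cite{BBM}, \cite{Ras} for geometric versions. A different description of the kernel of Whittaker averaging, by singular support and under nilpotence hypotheses, is studied in \cite{FR}, \cite{DF} and \cite{Tay}.

Besides the standard formalism of $\D$-modules and Lie algebra homology, we quote three results, each stated where it is used: Harish-Chandra's theorem on central characters, the integral formula for the Fourier transform, and the comparison of $\Av_!^\psi$ with $\Av_*^\psi$. The last serves only to interpret the definition of $\Ddeg$.

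\subsection{Outline of Paper}
In Section \ref{Prelim} we fix conventions, check the easy inclusion $\Dmon \subseteq \Ddeg$, and give a criterion for a module to contain a Verma module. In Section \ref{Fourier} we construct the Fourier transforms algebraically and establish their properties. In Section \ref{Classification} we prove Theorem \ref{Main} and Corollary \ref{Stability}.

\section{Preliminaries}\label{Prelim}

\subsection{Conventions}
Until Section \ref{General}, we assume that $[G,G]$ is simply connected. Gothic letters denote Lie algebras, and $S := \operatorname{Sym}(\LT)$. The Weyl group $W$ acts on weights by $w \cdot \lambda := w(\lambda + \rho) - \rho$, where $\rho$ is half the sum of the positive roots, which are the roots of $N$.

Since $G$ is affine, we identify $\D(G)$ with the derived category of left modules over the ring $D_G$ of global differential operators, with its usual $t$-structure. Other normalizations differ by shifts, which play no role. We embed $\LG$ into $D_G$ as the left invariant vector fields.

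Since $N$ and $N^-$ are unipotent, $\D(G/N)$, $\D(G/_\psi N^-)$ and $\HN$ are full subcategories of $\D(G)$ stable under truncation. A $D_G$-module lies in $\D(G/N)$ if and only if $\LN$ acts on it locally nilpotently. It lies in $\D(G/_\psi N^-)$ if and only if the operators $\xi - \psi(\xi)$ for $\xi \in \LN^-$ do; this fixes the sign of the character $\psi: \LN^- \to k$. Up to shift, $\HN$ acts by the convolution $X \star Z := m_*(X \boxtimes Z)$, where $m$ is the multiplication of $G$.

\subsection{Whittaker Averaging}
The inclusion of $\D(G/_\psi N^-)$ into $\D(G)$ has a right adjoint $\Av_*^\psi = - \star e_\psi$, where $e_\psi$ is a shift of the exponential $\D$-module on $N^-$. On $\D(G/N)$, the partially defined left adjoint $\Av_!^\psi$ is defined and is isomorphic to $\Av_*^\psi[2\dim N]$; see \cite[Theorem 1.5]{BBM}, and \cite[Section 2.7]{Ras} for arbitrary $\D$-modules. From now on we use $\Av_*^\psi$.

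\subsubsection{Whittaker Homology}
For a $\LG$-module $M$, or a complex of them, let $C(M)$ be the Chevalley complex $\Lambda^\bullet \LN^- \otimes M \otimes k_{-\psi}$, and let $\Wh_i(M)$ be its $i$th homology. Thus $\Wh_0(M)$ is the quotient of the module $M$ by the images of the operators $\xi - \psi(\xi)$. If $M$ is nonzero and free over $U\LN^-$, then $\Wh_0(M) \neq 0$ and $\Wh_i(M) = 0$ for $i > 0$.

\begin{Lemma}\label{AvToC}
If $X \in \D(G)$ and $\Av_*^\psi X \simeq 0$, then $C(X) \simeq 0$.
\end{Lemma}

\begin{proof}
The module $D_G \otimes_{U\LN^-} k_\psi$ lies in $\D(G/_\psi N^-)$. By adjunction,
\[0 \simeq \operatorname{RHom}_{D_G}(D_G \otimes_{U\LN^-} k_\psi, X) \simeq \operatorname{RHom}_{\LN^-}(k_\psi, X),\]
and the last complex is $C(X)[-\dim N]$ by Poincar\'e duality.
\end{proof}

\subsubsection{Monodromic Objects Are Degenerate}
The following is the usual argument with Bruhat cells, as in \cite{BBM} and \cite{Gan}.

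\begin{Proposition}\label{Easy}
We have $\Dmon \subseteq \Ddeg$.
\end{Proposition}

\begin{proof}
Write $P = P_\alpha$ and $Q = Q_\alpha$. Both $\D(G/Q)$ and $\HN$ are generated by cohomologically bounded objects; for $\HN$, take the two-sided $N$-average of the generator $D_G$ of $\D(G)$. Pullback and convolution preserve boundedness, so it suffices to show that $q_\alpha^!Y \star Z \star e_\psi \simeq 0$ for all $Y$ and $Z$.

Let $r: G \to Q\backslash G$ be the projection. The multiplication map factors through $(g_1, g_2) \mapsto (g_1Q, g_1g_2)$, which is a base change of $r$. By the projection formula, it is enough that $\mathcal{G} := r_*(Z \star e_\psi)$ vanish. This is an $(N^-, \psi)$-equivariant object on $Q \backslash G$, and $G$ is the union of the cells $P\dot{w}N^-$. So it is enough that the $!$-restriction $\mathcal{G}_w$ to $Q\backslash P\dot{w}$ vanish for each $w \in W$.

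Choose a simple root $\beta$ with $w\beta < 0$ if $w \neq 1$, and let $\beta = \alpha$ if $w = 1$. Conjugation by $\dot{w}$ carries the root subgroup $N_{-\beta} \cong \A^1$ into $Q$. As $Q$ is normal in $P$, the group $N_{-\beta}$ acts trivially on $Q \backslash P\dot{w}$. Equivariance then gives $\mathcal{G}_w \boxtimes \mathcal{O}_{\A^1} \simeq \mathcal{G}_w \boxtimes \exp$. Integrating over $\A^1$ yields $\mathcal{G}_w \simeq 0$, because the exponential $\D$-module has no de Rham cohomology.
\end{proof}

\subsection{Verma Submodules}
A \textit{weight} will mean an element $\lambda \in \LT^* \otimes L$ for some field extension $L$ of $k$. We also regard it as a map of algebras $S \to L$. Write $\nu \leq \lambda$ if $\lambda - \nu$ is a sum of positive roots. We say that $\lambda$ \textit{occurs} in a $\LG$-module $M$ if some vector of $M^{\LN}$ has annihilator $\ker(\lambda)$ in $S$.

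\begin{Lemma}\label{Verma}
Let $M$ be a nonzero $\LG$-module on which $\LN$ acts locally nilpotently.
\begin{enumerate}
\item Some weight occurs in $M$.
\item If a weight $\lambda$ occurs in $M$ and is minimal in $W \cdot \lambda$, then $M$ has a nonzero $\LG$-submodule which is free over $U\LN^-$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The nonzero $S$-module $M^\LN$ has an associated prime $\mathfrak{p}$. The map $S \to \operatorname{Frac}(S/\mathfrak{p})$ is then a weight which occurs, proving (1).

For (2), let $v \in M^\LN$ have annihilator $\ker(\lambda)$, and set $R := \lambda(S) \subseteq L$. Consider
\[\Delta_R := U\LG \otimes_{U\LB} R \ \subseteq\ \Delta_L := U\LG \otimes_{U\LB} L.\]
Here $\Delta_L$ is the Verma module over $L$ of highest weight $\lambda$. Harish-Chandra's theorem \cite[Section 1.10]{Hum} says that two highest weights have the same central character only if they lie in the same orbit of the dot action. Hence an $\LN$-invariant weight vector of $\Delta_L$ has weight $\nu \leq \lambda$ with $\nu \in W \cdot \lambda$, so that $\nu = \lambda$. It follows that $\Delta_R^\LN = 1 \otimes R$.

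The map $\Delta_R \to M$ sending $1 \otimes 1$ to $v$ is injective on $1 \otimes R$. Its kernel thus has no nonzero $\LN$-invariants, and so is zero. Finally, $\Delta_R \cong U\LN^- \otimes_k R$ is free over $U\LN^-$.
\end{proof}

\section{Symplectic Fourier Transforms}\label{Fourier}

We will need the transforms both for $D_G$-modules and for $\LG$-modules. Let $A$ denote either $D_G$ or $U\LG$, with $G$ acting on it by right translation or by conjugation respectively. Let $\cA$ be the abelian category of $A$-modules on which $\LN$ acts locally nilpotently. For $A = D_G$, this is $\D(G/N)^\heartsuit$.

\subsection{Construction}
Fix a simple root $\alpha$, and choose the corresponding $\mathfrak{sl}_2$-triple $(e, h, f)$ so that $\psi(f) = 1$. Since $[G,G]$ is simply connected, the triple gives a decomposition $Q := Q_\alpha = \SL_2 \ltimes U$, where $U$ is the unipotent radical of $P_\alpha$. Let $Q$ act on $\A^2$ through $\SL_2$. The orbit of $(1,0)$ is $\A^2 \setminus 0 = Q/N$. Differentiating the action gives a map $\mu$ from $\LQ$ to the Weyl algebra $D_{\A^2} = k\langle x, y, \partial_x, \partial_y\rangle$, with
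\[\mu(e) = -y\partial_x, \qquad \mu(h) = y\partial_y - x\partial_x, \qquad \mu(f) = -x\partial_y, \qquad \mu(\mathfrak{u}) = 0.\]

Let $\cB_\alpha$ be the abelian category of $A \otimes D_{\A^2}$-modules $E$ on which the diagonal action $\xi^\Delta := \xi + \mu(\xi)$ of $\LQ$ integrates to an algebraic action of $Q$. We define
\[j^*: \cB_\alpha \to \cA, \qquad j^*E := E/\big((x-1)E + yE\big).\]

\begin{Lemma}\label{Adjunction}
The functor $j^*$ is exact and has a right adjoint $j_*$ with $j^*j_* \xrightarrow{\sim} \operatorname{id}$. Consequently:
\begin{enumerate}
\item No nonzero subobject of $j_*M$ is killed by $j^*$.
\item The kernel of the unit $E \to j_*j^*E$ is killed by $j^*$.
\item Every subobject of $j^*E$ equals $j^*E'$ for some $E' \subseteq E$.
\end{enumerate}
\end{Lemma}

\begin{proof}
An object of $\cB_\alpha$ is in particular a $Q$-equivariant quasicoherent sheaf on $\A^2$, and $j^*$ takes its fiber at the base point of the open orbit $Q/N$. For equivariant sheaves this functor is exact, with fully faithful right adjoint
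\[j_*M = \{\phi \in \mathcal{O}(Q) \otimes M : \phi(qn) = n^{-1}\phi(q) \text{ for } n \in N\}.\]
The remaining structure is carried along. The algebra $A$ acts on $j_*M$ by $(a\phi)(q) = (q^{-1}a)\phi(q)$. The vector fields $\mu(\xi)$, which span the tangent sheaf of $Q/N$, act by $\xi^\Delta - \xi$. This defines a flat connection because the $N$-action on $M$ integrates the action of $\LN \subseteq A$. The unit and counit respect both structures.

Claims (1) and (2) are formal. For (3), given $M \subseteq j^*E$, let $E'$ be the preimage of $j_*M$ under the unit.
\end{proof}

Let $\sigma$ be the involutive automorphism of $D_{\A^2}$ given by
\[x \leftrightarrow \partial_y, \qquad y \leftrightarrow -\partial_x.\]
It fixes $\mu(e)$, $\mu(h)$ and $\mu(f)$, and sends the Euler operator $\eu := x\partial_x + y\partial_y$ to $-\eu - 2$. Twisting by $\sigma$ therefore defines an exact involution $\F$ of $\cB_\alpha$, the \textit{symplectic Fourier transform}. It changes neither the action of $A$, nor the action of $Q$, nor the set of subobjects.

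\subsection{Highest Weight Vectors}
For $E \in \cB_\alpha$, we make $E^Q$ into an $S$-module using $\LT = \ker(\alpha) \oplus kh$. We let $\ker(\alpha)$ act through $A$, and we let $h$ act by $\eu$. These operators preserve $E^Q$, because $[\LQ, \ker(\alpha)] \subseteq \mathfrak{u}$ and $\eu$ commutes with $\mu(\LQ)$.

\begin{Lemma}\label{Weights}
Let $M \in \cA$ and $E \in \cB_\alpha$.
\begin{enumerate}
\item The projection $j_*M \to M$ restricts to an isomorphism of $S$-modules $(j_*M)^Q \xrightarrow{\sim} M^\LN$.
\item If $v \in E^Q$ has annihilator $\ker(\lambda)$, then as a vector of $(\F E)^Q$ it has annihilator $\ker(s_\alpha \cdot \lambda)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The $Q$-invariants of $j_*M$ are the constant functions with values in $M^\LN$, so the map in (1) is bijective. It commutes with $\ker(\alpha) \subseteq A$. For an invariant vector $v$ we have $h^\Delta v = 0$, so the element $h \in A$ acts by $hv = \eu\, v - 2y\partial_y v$. This has the same image in $M$ as $\eu\, v$, which proves (1).

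Passing from $E^Q$ to $(\F E)^Q$ twists the $S$-action by the involution which fixes $\ker(\alpha)$ and sends $h$ to $-h-2$. The composite of $\lambda$ with this involution is $s_\alpha \cdot \lambda$, which proves (2).
\end{proof}

\subsection{Invariance of Whittaker Homology}

\begin{Proposition}\label{WhInvariance}
For $E \in \cB_\alpha$ and all $i$, we have $\Wh_i(j^*E) \cong \Wh_i(j^*\F E)$.
\end{Proposition}

\begin{proof}
We use Kashiwara's lemma in its simplest form. If operators $a, b$ on a vector space satisfy $[a,b] = 1$ and $a$ is locally nilpotent, then the space is $k[b] \otimes \ker(a)$. Thus $b$ is injective, $a$ is surjective, and $\ker(a) \cong \operatorname{coker}(b)$.

Form $C(E)$ using $\LN^- \subseteq A$, so that $D_{\A^2}$ acts on it. Let $K(E)$ be the Koszul complex of the commuting operators $x - 1$ and $\partial_y - 1$ on $C(E)$. As $\sigma$ interchanges these operators, $K(E) \cong K(\F E)$. It therefore suffices to show that $\Wh_i(j^*E) \cong H_{i+1}(K(E))$.

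The module $E$ is graded by the eigenvalues of $h^\Delta$, and $x$ is homogeneous of degree $-1$. Hence $x - 1$ is injective on $E$. Setting $E_1 := E/(x-1)E$, we see that $K(E)$ is quasi-isomorphic to the cone of $\partial_y - 1$ on $C(E_1)$. On $E_1$, the operator $f^\Delta = f - \partial_y$ is locally nilpotent and $[-f^\Delta, y] = 1$. So $y$ is injective on $E_1$, and $C(j^*E)$ is quasi-isomorphic to the cone of $y$ on $C(E_1)$.

The endomorphism $\operatorname{ad}(f) \otimes 1 + 1 \otimes f^\Delta$ of $C(E_1)$ is locally nilpotent. By Cartan's homotopy formula, it acts on homology by $\psi(f) - \partial_y = 1 - \partial_y$. We may thus apply Kashiwara's lemma to $a = \partial_y - 1$ and $b = y$ on every $\Wh_i(E_1)$. The long exact sequences of the two cones give
\[\Wh_i(j^*E) \cong \operatorname{coker}\big(y \mid \Wh_i(E_1)\big) \cong \ker\big(\partial_y - 1 \mid \Wh_i(E_1)\big) \cong H_{i+1}(K(E)). \qedhere\]
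\end{proof}

\subsection{Invariance of the Monodromic Subcategory}

\begin{Proposition}\label{MonInvariance}
Let $A = D_G$ and $E \in \cB_\alpha$. Then $j^*E \in \Dmon$ if and only if $j^*\F E \in \Dmon$.
\end{Proposition}

\begin{proof}
In this case $\cB_\alpha$ is the category of $\D$-modules on the symplectic vector bundle $\pi: G \times^Q \A^2 \to G/Q$. The complement of the zero section $z$ is $G/N$, and $j^*$ is restriction to it. Up to shift, $\F$ is the fiberwise integral transform whose kernel is the exponential of the (suitably signed) symplectic form \cite[Section 7.1]{KatzLaumon}. By base change we have, up to shifts,
\[j^*\F z_* \simeq q_\alpha^! \qquad \text{and} \qquad j^*\F Rj_* \simeq - \star \mathcal{K}_\alpha.\]
Here $\mathcal{K}_\alpha \in \HN$ is the Kazhdan--Laumon sheaf, that is, the pushforward from $Q$ of the exponential of the symplectic pairing of $(1,0)$ with $q(1,0)$.

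Apply $j^*\F$ to the triangle $z_*z^!E \to E \to Rj_*j^*E$. This exhibits $j^*\F E$ as an extension of a shift of $j^*E \star \mathcal{K}_\alpha$ by a $Q$-monodromic object, which proves one implication. The other follows since $\F$ is an involution.
\end{proof}

\section{Classification of the Degenerate Subcategory}\label{Classification}

\subsection{A D\'evissage}
We continue to let $A$ be either $D_G$ or $U\LG$.

\begin{Definition}
Let $\cP$ be a class of objects of $\cA$ which contains $0$ and is closed under isomorphisms, extensions and directed unions. We call $\cP$ \textit{admissible} if, for every simple root $\alpha$ and every $E \in \cB_\alpha$,
\[j^*E \in \cP \iff j^*\F E \in \cP.\]
We say that an object \textit{avoids} $\cP$ if none of its nonzero subobjects lies in $\cP$.
\end{Definition}

\begin{Proposition}\label{Devissage}
Let $\cP$ be admissible, and let $M \in \cA$ be an object not in $\cP$. Then there exists $M' \in \cA$ such that:
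\begin{enumerate}
\item $M'$ avoids $\cP$;
\item $\Wh_0(M')$ is isomorphic to a quotient of $\Wh_0(M)$;
\item $M'$ has a nonzero $\LG$-submodule which is free over $U\LN^-$.
\end{enumerate}
\end{Proposition}

The proof is an iteration of the following lemma.

\begin{Lemma}\label{Step}
Let $\cP$ be admissible and let $\alpha$ be a simple root. If $M$ avoids $\cP$ and $\lambda$ occurs in $M$, then $F_\alpha M := j^*\F j_*M$ avoids $\cP$ and $s_\alpha \cdot \lambda$ occurs in $F_\alpha M$.
\end{Lemma}

\begin{proof}
Set $E := j_*M$. Suppose that $E' \subseteq E$ satisfies $j^*\F E' \in \cP$. Then the subobject $j^*E'$ of $M$ lies in $\cP$, so it vanishes, and hence $E' = 0$ by Lemma \ref{Adjunction}(1).

By Lemma \ref{Adjunction}(3), this shows that $F_\alpha M$ avoids $\cP$. By Lemma \ref{Adjunction}(2), it also shows that the unit $\F E \to j_*F_\alpha M$ is injective, since $0 \in \cP$. We obtain an injection
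\[M^\LN \cong E^Q = (\F E)^Q \hookrightarrow (j_*F_\alpha M)^Q \cong (F_\alpha M)^\LN.\]
By Lemma \ref{Weights}, it takes a vector with annihilator $\ker(\lambda)$ to one with annihilator $\ker(s_\alpha \cdot \lambda)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Devissage}]
By Zorn's lemma, $M$ has a maximal subobject lying in $\cP$. The quotient $\overline{M}$ by this subobject is nonzero, and it avoids $\cP$ because $\cP$ is closed under extensions. By Lemma \ref{Verma}(1), some weight $\lambda$ occurs in $\overline{M}$. Choose $w = s_{\alpha_r} \cdots s_{\alpha_1}$ so that $w \cdot \lambda$ is minimal in the finite set $W \cdot \lambda$, and put
\[M' := F_{\alpha_r} \cdots F_{\alpha_1}\overline{M}.\]
By Lemma \ref{Step}, $M'$ avoids $\cP$ and $w \cdot \lambda$ occurs in $M'$. This gives (1), and also (3) by Lemma \ref{Verma}(2). Finally, $\Wh_0(M') \cong \Wh_0(\overline{M})$ by Proposition \ref{WhInvariance}, which gives (2).
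\end{proof}

\begin{Corollary}\label{Exactness}
If $\LN$ acts locally nilpotently on a $\LG$-module $M$, then $\Wh_i(M) = 0$ for $i > 0$. In particular, $\Wh_0$ is exact on such modules.
\end{Corollary}

\begin{proof}
Take $A = U\LG$, and let $\cP$ be the class of modules with $\Wh_i = 0$ for all $i > 0$. It is admissible by Proposition \ref{WhInvariance}, and it contains every object of $\cA$ which is free over $U\LN^-$. So no $M'$ can satisfy both (1) and (3) of Proposition \ref{Devissage}, and therefore $M \in \cP$.
\end{proof}

\subsection{The Simply Connected Case}

\begin{proof}[Proof of Theorem \ref{Main}]
By Proposition \ref{Easy}, it remains to show that $\Ddeg \subseteq \Dmon$.

We first claim that any $M \in \D(G/N)^\heartsuit$ with $\Wh_0(M) = 0$ lies in $\Dmon$. Take $A = D_G$ and $\cP := \Dmon \cap \cA$. This class is closed under extensions and directed unions, so it is admissible by Proposition \ref{MonInvariance}. If $M \notin \cP$, then Proposition \ref{Devissage} yields an $M'$ with $\Wh_0(M') = 0$ and a nonzero $\LG$-submodule $\Delta \subseteq M'$ which is free over $U\LN^-$. But $\Wh_0(\Delta)$ is nonzero, and it embeds into $\Wh_0(M')$ by Corollary \ref{Exactness}. This contradiction proves the claim.

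Now let $X \in \D(G/N)$ be eventually coconnective with $\Av_*^\psi X \simeq 0$. By Lemma \ref{AvToC}, $C(X) \simeq 0$. The spectral sequence $\Wh_i(H^nX) \Rightarrow H^{n-i}C(X)$ has finitely many columns and is concentrated in $i = 0$ by Corollary \ref{Exactness}. Thus $\Wh_0(H^nX) = 0$ for all $n$, and every $H^nX$ lies in $\Dmon$ by the claim. Each truncation $\tau^{\leq n}X$ is a finite extension of shifts of these modules, so $X \simeq \operatorname{colim}_n \tau^{\leq n}X$ lies in $\Dmon$ as well.
\end{proof}

\subsection{Arbitrary Reductive Groups}\label{General}

\begin{proof}[Proof of Corollary \ref{Stability}]
Choose a central isogeny $p: \tilde{G} \to G$ with $[\tilde{G}, \tilde{G}]$ simply connected, and use it to regard $N$ and $N^-$ as subgroups of $\tilde{G}$. Since $p$ is finite \'etale, $p^!$ and $p_*$ are continuous and $t$-exact, and every $X$ is a direct summand of $p_*p^!X$. Both functors commute with Whittaker averaging, so they preserve the degenerate subcategories. Hence $X$ is degenerate if and only if $p^!X$ is, and by Theorem \ref{Main} this condition does not involve $\psi$.

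If $X$ is degenerate and $Z \in \HN$, then $p^!X \star p^!Z$ is degenerate by Theorem \ref{Main}. So is its pushforward $p_*p^!X \star p_*p^!Z$, which has $X \star Z$ as a direct summand.
\end{proof}

\end{document}
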